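\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\crN}[1]{\operatorname{cr}_{(#1)}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{A short proof of the bounds on the tripartite-circle\\
crossing number of complete tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tripartite-circle drawing, the three parts of a tripartite graph lie on
three disjoint circles that no edge may cross. Camacho et al.\ bounded the
least number of crossings in such a drawing of $K_{m,n,p}$ from below and from
above. We give a short proof of both bounds by counting crossed $4$-cycles. The
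lower bound comes from the nonplanarity of $K_{3,3}$, and the upper bound from
duplicating vertices in a six-vertex drawing. Duplication also lowers the
leading constant in the upper bound for $K_{n,n,n}$ from $3/2$ to $11/8$.
\end{abstract}

\section{Introduction}

The \emph{crossing number} of a graph is the least number of edge crossings
that a plane drawing of it can have. Its values for complete bipartite and
complete graphs are the subject of the conjectures of Zarankiewicz~\cite{Z} and
of Harary and Hill~\cite{HH}, proofs of which were announced in
2026~\cite{OAI}. Hill's drawings have their vertices on two circles, and this
led to the study of drawings on any number of circles~\cite{DGHLM}.

A \emph{$k$-partite-circle drawing} of a $k$-partite graph $G$ uses $k$
disjoint circles, one for the vertices of each part, and no edge is allowed to
cross a circle. We write $\crN{k}(G)$ for the least number of crossings in such
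a drawing. This note concerns $\crN{3}(K_{m,n,p})$.

\subsection*{Previous results and related work}

For two circles the answer is known. Richter and Thomassen~\cite{RT} proved
that $\crN{2}(K_{n,n})=n\binom n3$, and \'Abrego, Fern\'andez-Merchant, and
Sparks~\cite{AFS} determined $\crN{2}(K_{m,n})$ for all $m$ and $n$. For three
circles, Camacho, Fern\'andez-Merchant, Jeli\'c Milutinovi\'c, Kirsch, Kleist,
Matson, and White~\cite{C1} proved Theorem~\ref{th:main} below, and in~\cite{C2}
they found the exact value when two parts have at most two vertices each.
Gutowski, Jilg, Rutter, and Wolff~\cite{GJRW} recently gave a polynomial-time
algorithm for three circles with prescribed cyclic orders.

The proof in~\cite{C1} assigns two kinds of labels to the vertices, according
to how their stars separate the circles. It expresses the number of crossings
through these labels, using a formula from~\cite{RT}, and minimizes the
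resulting terms. For the upper bound it routes all edges through six stripes on
the sphere. We keep two ideas from that paper: sorting the crossings by the
circles involved, and splitting the vertices of each circle into two halves.

Our tools are classical. Lemma~\ref{le:lower} is in essence Zarankiewicz's
lower bound for $K_{3,n}$~\cite{Z}; see also Kleitman~\cite{K} and
Woodall~\cite{W}. Duplicating a vertex of a drawing is a standard operation,
used for example in~\cite{CRS,BMW}. The closest precedent for our method is the
work of de Klerk, Pasechnik, and Salazar~\cite{KPS} on book drawings of
$K_{k+1,n}$, where Tur\'an's theorem gives the lower bound and blowing up a
small drawing gives the upper bound.

\subsection*{Our results}

We give a new, self-contained proof of the main theorem of~\cite{C1}.

\begin{theorem}[Camacho et al.~\cite{C1}]\label{th:main}
For all positive integers $m$, $n$, and $p$,
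\[
\sum\left(\crN{2}(K_{a,b})+ab\fl{\frac c2}\fl{\frac{c-1}2}\right)
\le \crN{3}(K_{m,n,p})\le
\sum\left(\binom a2\binom b2+ab\fl{\frac c2}\fl{\frac{c-1}2}\right),
\]
where both sums run over the three cyclic shifts $(a,b,c)$ of $(m,n,p)$.
\end{theorem}

The proof needs no labels, no formula from~\cite{RT}, and no global routing of
the edges. Fix one vertex on each of two circles. The uncrossed $4$-cycles
through these two vertices define a graph on the third circle. This graph is
always triangle-free, which gives the lower bound. In a blow-up of one small
drawing it is balanced complete bipartite, which gives the upper bound. (A
separate argument in~\cite{C1} adds $2$ to the lower bound when $m,n,p\ge3$. We
do not revisit that refinement.)

For $K_{n,n,n}$, the bounds of Theorem~\ref{th:main} are asymptotic to
$\frac54n^4$ and $\frac32n^4$. Blowing up a larger drawing halves this gap.

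\begin{corollary}\label{co:balanced}
The limit $\lambda:=\lim_{n\to\infty}\crN{3}(K_{n,n,n})/n^4$ exists, and
$5/4\le\lambda\le 11/8$.
\end{corollary}

\subsection*{Organization}

Section~\ref{sec:tools} reduces the count of crossings to $4$-cycles.
Section~\ref{sec:proofs} proves Theorem~\ref{th:main} and then
Corollary~\ref{co:balanced}, and Section~\ref{sec:open} poses two questions.

\section{Counting crossings by 4-cycles}\label{sec:tools}

We draw on the sphere and assume that edges meet the circles only at their
endpoints. In a tripartite-circle drawing of $K_{m,n,p}$, any two of the
circles are joined by edges that avoid the third. They therefore lie on the
same side of the third circle, and so do all edges. Thus \emph{each circle
bounds an empty disk}. We call the circles $A$, $B$, $C$, in any order, and
write $a$, $b$, $c$ for their numbers of vertices.

A drawing is \emph{simple} if no edge crosses itself, adjacent edges do not
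cross, and no two edges cross twice. As usual, a drawing with the fewest
crossings is simple: otherwise we could delete a loop of an edge, or exchange
the arcs of two edges between two common points. Either move saves a crossing
and keeps the edges off the circles.

A \emph{crossing of a $4$-cycle} is a crossing between two of its own edges.

\begin{lemma}\label{le:count}
In a simple tripartite-circle drawing of $K_{m,n,p}$, each crossing is a
crossing of exactly one $4$-cycle.
\end{lemma}

\begin{proof}
Two crossing edges have four distinct endpoints, two of which, say $z$ and
$z'$, lie on the same circle. The edges are then $uz$ and $vz'$ with $u$ and
$v$ off that circle. Both belong to the $4$-cycle $uzvz'$, and the only other
way to close them into a $4$-cycle would use the nonedge $zz'$.
\end{proof}

Following the names used for crossings in~\cite{C1}, we call a $4$-cycle
\emph{monochromatic} if it visits two circles and \emph{bichromatic} if it
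visits all three. There are $\binom a2\binom b2$ monochromatic cycles on $A$
and $B$. A bichromatic cycle visits exactly one circle twice. If that circle is
$C$, the cycle is $uzvz'$ with $u\in A$, $v\in B$, and $z,z'\in C$, and we say
that it is \emph{based at $C$}. Both bounds use the identity
\begin{equation}\label{eq:id}
\binom c2-\fl{\frac{c^2}4}
=\binom{\lceil c/2\rceil}2+\binom{\lfloor c/2\rfloor}2
=\fl{\frac c2}\fl{\frac{c-1}2}.
\end{equation}

\section{Bounding the crossing number: proofs of Theorem~\ref{th:main} and
Corollary~\ref{co:balanced}}\label{sec:proofs}

\subsection{Lower bound}

\begin{lemma}\label{le:lower}
In a simple tripartite-circle drawing of $K_{m,n,p}$, let $u\in A$ and
$v\in B$. At least $\fl{c/2}\fl{(c-1)/2}$ of the $\binom c2$ cycles $uzvz'$
with $z,z'\in C$ have a crossing.
\end{lemma}

\begin{proof}
Form a graph on the vertices of $C$ by joining $z$ and $z'$ whenever $uzvz'$
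has no crossing. Suppose it contains a triangle $z_1z_2z_3$. Then no two of the
six edges $uz_i$, $vz_i$ cross. Joining $z_1,z_2,z_3$ to a new vertex in the
empty disk of $C$ gives a drawing of $K_{3,3}$ without crossings, which is
impossible. So the graph is triangle-free, and by Mantel's theorem~\cite{M} it
has at most $\fl{c^2/4}$ edges. (The neighbors of a vertex of maximum degree
$d$ span no edge, so every edge meets one of the other $c-d$ vertices, and
there are at most $d(c-d)$ edges.) Now apply~\eqref{eq:id}.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{th:main}]
Take a drawing with the fewest crossings. The edges between $A$ and $B$ form a
bipartite-circle drawing of $K_{a,b}$, so the monochromatic cycles on $A$ and
$B$ have at least $\crN{2}(K_{a,b})$ crossings in total. By
Lemma~\ref{le:lower}, the cycles based at $C$ have at least
$ab\fl{c/2}\fl{(c-1)/2}$ crossings in total. Sum over the three choices of $C$.
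By Lemma~\ref{le:count}, no crossing is counted twice.
\end{proof}

\subsection{Upper bound}

To \emph{blow up} a complete tripartite graph, replace each vertex by any
number of copies, possibly zero, in the same part. Two copies of the same
vertex are \emph{twins}.

\begin{lemma}\label{le:blowup}
Let $D$ be a simple tripartite-circle drawing of a complete tripartite graph.
Every blow-up of the graph has a simple tripartite-circle drawing in which
\begin{enumerate}
\item[(i)] each $4$-cycle containing twins has exactly one crossing, and
\item[(ii)] each other $4$-cycle has as many crossings as the cycle of $D$ that
it copies.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete from $D$ the vertices that get no copy. The resulting drawing satisfies
(i) and (ii), so it suffices to show how to add a twin $z^*$ of one vertex $z$.

Take a small neighborhood $H$ of $z$, on the nonempty side of its circle, that
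meets only the initial pieces of the edges $zx_1,\dots,zx_d$ at $z$. Up to
homeomorphism, $H$ is a half-disk with its diameter on the circle, and these
pieces are segments $zq_1,\dots,zq_d$, in this order. Put $z^*$ on the
diameter, and a point $q_i^*$ next to each $q_i$, so that the boundary of $H$
passes through
\[
z,\ z^*,\ q_1^*,\ q_1,\ q_2^*,\ q_2,\ \dots,\ q_d^*,\ q_d
\]
in this order; see Figure~\ref{fig}(a). Draw $z^*x_i$ as the segment
$z^*q_i^*$, continued by a curve running closely alongside the rest of $zx_i$.

Outside $H$, the edge $z^*x_i$ crosses exactly the edges that $zx_i$ crosses,
and none of these is incident to $z$ or $z^*$. Inside $H$, the segments $zq_i$
and $z^*q_j^*$ cross if and only if their endpoints alternate along the
boundary, that is, if and only if $i<j$. Hence the new drawing is simple.

A $4$-cycle through both $z$ and $z^*$ has the form $zx_iz^*x_j$ with $i<j$,
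and so has exactly one crossing. A $4$-cycle through $z^*$ but not $z$ has as
many crossings as the cycle with $z$ in place of $z^*$. All other $4$-cycles
are unchanged. Thus (i) and (ii) still hold.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
  \fill[gray!30] (-2.7,0) rectangle (2.7,-0.4);
  \draw[gray] (-2.7,0)--(2.7,0);
  \draw[dotted] (2.2,0) arc (0:180:2.2);
  \foreach \t/\i in {37/1,90/2,143/3}{
    \draw[thick] (-0.4,0)--({\t+6}:2.2)--({\t+5}:2.65);
    \draw[thick,dashed,red] (0.4,0)--({\t-6}:2.2)--({\t-5}:2.65);
    \fill ({\t+6}:2.2) circle (1pt);
    \fill[red] ({\t-6}:2.2) circle (1pt);
    \node at ({\t+13}:2.45) {\small $q_{\i}$};
    \node at ({\t-13}:2.45) {\small $q^*_{\i}$};
  }
  \fill (-0.4,0) circle (2pt);
  \fill[red] (0.4,0) circle (2pt);
  \node at (-0.4,-0.24) {\small $z$};
  \node at (0.45,-0.2) {\small $z^*$};
  \node at (1.7,0.35) {\small $H$};
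  \node at (0,-0.9) {(a)};
\end{tikzpicture}
\hspace{1.2cm}
\begin{tikzpicture}
  \foreach \t in {90,210,330}{
    \filldraw[fill=gray!40,draw=gray]
      (\t:1.1) to[bend left=9] (\t:2.6) to[bend left=9] (\t:1.1);
  }
  \foreach \t in {90,210,330}{
    \draw[thick] (\t:2.6)--({\t+120}:2.6);
    \draw[thick] (\t:1.1)--({\t+120}:1.1);
    \draw (\t:2.6)--({\t+120}:1.1);
    \draw (\t:1.1)--({\t+120}:2.6);
    \fill (\t:2.6) circle (2pt);
    \fill (\t:1.1) circle (2pt);
  }
  \node at (90:2.9) {$A$};
  \node at (210:2.9) {$B$};
  \node at (330:2.9) {$C$};
  \node at (0,-1.9) {(b)};
\end{tikzpicture}
\caption{(a) Adding a twin $z^*$ of $z$. (b) The drawing $D_0$ of $K_{2,2,2}$.
The empty disks are shaded.}
\label{fig}
\end{figure}

\begin{proof}[Proof of the upper bound of Theorem~\ref{th:main}]
Take two concentric equilateral triangles with their vertices on the same three
rays, as in Figure~\ref{fig}(b). Three radial segments cut the region between
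the triangles into three trapezoids. The sides of the triangles and the
diagonals of the trapezoids form a drawing of $K_{2,2,2}$ whose parts are the
endpoint pairs of the radial segments. Thicken each radial segment to a thin
lens with the same two tips. A homeomorphism turns the boundaries of the lenses
into circles, and we obtain a simple tripartite-circle drawing $D_0$. Its only
crossings are those of the three pairs of diagonals. So in $D_0$ each
monochromatic cycle has one crossing, and each bichromatic cycle has none.

On each circle $C$, blow up the two vertices into $\lceil c/2\rceil$ and
$\lfloor c/2\rfloor$ copies, where $c$ is the required size of that part.
Lemma~\ref{le:blowup} gives a simple drawing of $K_{m,n,p}$ in which every
monochromatic cycle has exactly one crossing. A cycle $uzvz'$ based at $C$ has
one crossing if $z$ and $z'$ are twins, and none otherwise. By
Lemma~\ref{le:count}, the total number of crossings is
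\[
\sum\left(\binom a2\binom b2
+ab\left[\binom{\lceil c/2\rceil}2+\binom{\lfloor c/2\rfloor}2\right]\right),
\]
which is the claimed bound by~\eqref{eq:id}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{Balanced case}

Lemma~\ref{le:blowup} applies to any simple drawing, so we may replace $D_0$ by
a better starting point.

\begin{proof}[Proof of Corollary~\ref{co:balanced}]
Write $X_k:=\crN{3}(K_{k,k,k})$. Fix $k$, take a drawing of $K_{k,k,k}$ with
$X_k$ crossings, and blow up each vertex into $t$ copies. By
Lemmas~\ref{le:count} and~\ref{le:blowup}, the $4$-cycles without twins
contribute $t^4X_k$ crossings, and every other $4$-cycle contributes one. There
are $3k\binom t2$ pairs of twins, each lying on $\binom{2kt}2$ cycles of length
four, and $3k^2\binom t2^2$ of these cycles contain two such pairs. Hence
\[
X_{kt}\le t^4X_k+3k\binom t2\binom{2kt}2-3k^2\binom t2^2
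=\left(X_k+3k^3-\tfrac34k^2\right)t^4+O(t^3).
\]
Since $X_n$ is nondecreasing in $n$, taking $t=\lceil n/k\rceil$ gives
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\frac{X_n}{n^4}\le\frac{X_k+3k^3-\frac34k^2}{k^4}
\qquad\text{for every }k\ge1.
\end{equation}
The lower limit of the right side as $k\to\infty$ is $\liminf X_k/k^4$, so
$\lambda$ exists. Camacho et al.\ found a drawing showing that
$X_6\le1161$~\cite[Table~1]{C1}, so \eqref{eq:limsup} gives
$\lambda\le1782/1296=11/8$. Finally, Theorem~\ref{th:main} and
$\crN{2}(K_{n,n})=n\binom n3$~\cite{RT} give
$\lambda\ge3\left(\frac16+\frac14\right)=\frac54$.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

The term $\fl{c/2}\fl{(c-1)/2}$ appears in both bounds of
Theorem~\ref{th:main} because it is the least number of nonedges in a
triangle-free graph on $c$ vertices. The gap between the bounds comes entirely
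from the monochromatic cycles, all of which are crossed in a blow-up of $D_0$.
We end with two questions.
\begin{itemize}
\item What is the value of $\lambda$? By~\eqref{eq:limsup}, a single
sufficiently good drawing would lower the bound $11/8$.
\item With four or more circles, two edges whose endpoints lie on four
different circles belong to two $4$-cycles. Is there a similarly short count in
that setting?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AFS}
B.~M. \'Abrego, S.~Fern\'andez-Merchant, and A.~Sparks.
The bipartite-cylindrical crossing number of the complete bipartite graph.
\emph{Graphs and Combinatorics}, 36:205--220, 2020.

\bibitem{BMW}
M.~Bonamy, B.~Mohar, and A.~Wesolek.
Limiting crossing numbers for geodesic drawings on the sphere.
arXiv:2008.10459, 2020.

\bibitem{C1}
C.~Camacho, S.~Fern\'andez-Merchant, M.~Jeli\'c Milutinovi\'c, R.~Kirsch,
L.~Kleist, E.~B. Matson, and J.~White.
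Bounding the tripartite-circle crossing number of complete tripartite graphs.
\emph{Journal of Graph Theory}, 100:5--27, 2022. arXiv:1910.06963.

\bibitem{C2}
C.~Camacho, S.~Fern\'andez-Merchant, M.~Jeli\'c Milutinovi\'c, R.~Kirsch,
L.~Kleist, E.~B. Matson, and J.~White.
The tripartite-circle crossing number of graphs with two small partition
classes. arXiv:2108.01032, 2021.

\bibitem{CRS}
R.~Christian, R.~B. Richter, and G.~Salazar.
Zarankiewicz's conjecture is finite for each fixed $m$.
\emph{Journal of Combinatorial Theory, Series B}, 103:237--247, 2013.

\bibitem{DGHLM}
F.~Duque, H.~Gonz\'alez-Aguilar, C.~Hern\'andez-V\'elez, J.~Lea\~nos, and
C.~Medina.
The complexity of computing the cylindrical and the $t$-circle crossing number
of a graph.
\emph{Electronic Journal of Combinatorics}, 25(2):P2.43, 2018.

\bibitem{GJRW}
G.~Gutowski, D.~Jilg, I.~Rutter, and A.~Wolff.
Crossing numbers in the annulus revisited.
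arXiv:2612.05732, 2026.

\bibitem{HH}
F.~Harary and A.~Hill.
On the number of crossings in a complete graph.
\emph{Proceedings of the Edinburgh Mathematical Society}, 13:333--338, 1963.

\bibitem{K}
D.~J. Kleitman.
The crossing number of $K_{5,n}$.
\emph{Journal of Combinatorial Theory}, 9:315--323, 1970.

\bibitem{KPS}
E.~de Klerk, D.~V. Pasechnik, and G.~Salazar.
Book drawings of complete bipartite graphs.
\emph{Discrete Applied Mathematics}, 167:80--93, 2014. arXiv:1210.2918.

\bibitem{M}
W.~Mantel.
Problem 28.
\emph{Wiskundige Opgaven}, 10:60--61, 1907.

\bibitem{OAI}
OpenAI.
\emph{The crossing number of complete graphs} and \emph{The crossing number of
complete bipartite graphs}.
Preprints, September 2026. \url{https://github.com/openai/math}.

\bibitem{RT}
R.~B. Richter and C.~Thomassen.
Relations between crossing numbers of complete and complete bipartite graphs.
\emph{American Mathematical Monthly}, 104:131--137, 1997.

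\bibitem{W}
D.~R. Woodall.
Cyclic-order graphs and Zarankiewicz's crossing-number conjecture.
\emph{Journal of Graph Theory}, 17:657--671, 1993.

\bibitem{Z}
K.~Zarankiewicz.
On a problem of P.~Tur\'an concerning graphs.
\emph{Fundamenta Mathematicae}, 41:137--145, 1955.

\end{thebibliography}

\end{document}
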